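\documentclass[preprint,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Heating neutron stars with ghosts: a viscous instability of fourth-order gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Standard fourth-order gravity contains a massive spin-$2$ ghost. Binary inspirals constrain its mass to $m\gtrsim10^{-11}~\mathrm{eV}$, and torsion balances to $m\gtrsim5\times10^{-3}~\mathrm{eV}$. We show that a medium which would absorb an ordinary gravitational wave amplifies a classical ghost, at the rate $16\pi G\eta(m)$, where $\eta(m)$ is the shear viscosity at frequency $m$. A neutron star traps the ghost and seeds it with thermal noise, so the star is heated at an exponentially increasing rate. The age and luminosity of PSR J0437$-$4715 then require $m>500~\mathrm{eV}$, or $|\alpha_2|<1.2\times10^{49}$ for the coefficient of $R_{\mu\nu}R^{\mu\nu}$. This holds over a range of crust impurity two decades wide around the values inferred from accreting neutron stars. It improves the gravitational-wave bound on $m$ by thirteen orders of magnitude and the laboratory bound by five. The core alone gives $m>0.4~\mathrm{eV}$, whatever the impurity of the crust. These limits involve no quantization of gravity and no assumption about the early Universe. If the ghost is also quantized with negative energy, vacuum decay excludes $m\gtrsim50~\mathrm{eV}$ even with a momentum cutoff as low as $m$, and no mass remains allowed. Ghost-free fourth-order gravity has no such instability.
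\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

General Relativity (GR) describes laboratory, Solar System, pulsar and Gravitational Wave (GW) data with high accuracy \cite{Will}, but it is not renormalizable. Terms quadratic in the curvature cure this defect at the price of a massive spin-$2$ ghost \cite{Stelle}. Aoki and Mukohyama showed that dynamical torsion can turn the ghost into a healthy field \cite{Aoki}. One would like to know how far observations alone can tell the two theories apart.

Lambiase, Mukohyama, Poddar and Rescigno \cite{LMPR} addressed this question with compact binaries; related calculations appear in \cite{Kim}. They found that the negative energy flux of a light ghost spoils the quadrupole formula, and deduced $m\gtrsim10^{-11}~\mathrm{eV}$ from GW170817 ($4.6\times10^{-12}~\mathrm{eV}$ in their revised version). Solar System limits are weaker \cite{Zhu}. The best direct limit comes from torsion balances, which exclude a Yukawa force of gravitational strength with range above $38.6~\mu\mathrm{m}$ \cite{Lee}. This gives $m\gtrsim5\times10^{-3}~\mathrm{eV}$. A light ghost also affects inflationary perturbations \cite{Ivanov}, with consequences that depend on the model of the early Universe.

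Force measurements lose sensitivity when $1/m$ is smaller than the separation of the sources. Radiation from a binary loses it when $m$ exceeds the orbital frequencies. Absorption in matter has neither limitation, because the relevant frequencies are microscopic.

Hawking showed that a viscous fluid drains the energy of a GW at the rate $16\pi G\eta$ \cite{Hawking}. It is also well known that dissipation destabilizes modes of negative energy \cite{KM}, and the runaway of a ghost in thermal contact with ordinary fields was studied in \cite{Gross}. The closest precedent for our method is stellar superradiance, in which absorption in a rotating star amplifies gravitationally bound bosons \cite{SR}. That process requires the boson mass to be at most of the order of the spin frequency. A ghost has negative energy in every frame, so it needs no rotation.

In this paper, we calculate the growth of ghost modes trapped in a Neutron Star (NS) and the heat that they deposit. Comparison with the old pulsar PSR J0437$-$4715 gives $m>500~\mathrm{eV}$. To our knowledge, this instability has not been used to constrain fourth-order gravity before.

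Throughout, the field equations are solved with retarded boundary conditions. The ghost then carries negative energy, as it does in \cite{LMPR}. Our limits do not apply to prescriptions that remove the ghost from the initial data or modify its causal propagation \cite{fakeon}.

Section \ref{sec2} recalls the linearized theory. Section \ref{sec3} derives the growth rate in a medium, and section \ref{sec4} the viscosity that enters it. Section \ref{sec5} treats the modes bound to a star. The observational constraints follow in section \ref{sec6}, and section \ref{sec7} adds the constraint on a quantized ghost. We conclude in section \ref{sec8}.

We set $c=\hbar=k_B=1$ and $M_{pl}^2=1/(8\pi G)$. The fine-structure constant is $\alpha_e$.

\section{Overview on the massive spin-2 mode}\label{sec2}

The Lagrangian is $\frac12M_{pl}^2R+\alpha_1R^2+\alpha_2R_{\mu\nu}R^{\mu\nu}$, with additional torsion terms in the ghost-free theory. Matter couples to the metric perturbation through $\frac12h_{\mu\nu}T^{\mu\nu}$. Up to a gauge transformation, the response to a conserved source is \cite{Aoki,LMPR}
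\begin{equation}
h_{\mu\nu}=16\pi G\left[\frac{P^{(2)}-\frac12P^{(0)}}{k^2}+\frac{\kappa_2P^{(2)}}{k^2+m^2}+\frac{\kappa_0P^{(0)}}{2(k^2+m_0^2)}\right]_{\mu\nu,\rho\sigma}T^{\rho\sigma}.
\label{prop}
\end{equation}
Here $k^2=|\mathbf k|^2-\omega^2$, the operators $P^{(2)}$ and $P^{(0)}$ project on spin $2$ and spin $0$, and
\begin{equation}
\kappa_2=\frac{2\alpha_2m^2}{M_{pl}^2},\qquad \kappa_0=\frac{4(3\alpha_1+\alpha_2)m_0^2}{M_{pl}^2}.
\end{equation}
Both residues are positive in the ghost-free theory.

In its rest frame, the massive spin-$2$ part of the metric is a traceless spatial tensor $\psi_{ij}$, sourced by the traceless stress $\pi_{ij}$. The second term of Eq.~\ref{prop} is equivalent to
\begin{equation}
\mathcal L_\psi=\frac{1}{64\pi G\kappa_2}\left(\dot\psi_{ij}\dot\psi_{ij}-m^2\psi_{ij}\psi_{ij}\right)+\frac12\psi_{ij}\pi_{ij}.
\label{lag}
\end{equation}
The scalar is not sourced by $\pi_{ij}$. We assume only that its range is much shorter than the stellar scales, as laboratory tests require. No relation between $m_0$ and $m$ is needed.

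\medskip\noindent\textbf{Limit for standard fourth-order gravity:} Without torsion, $\kappa_0=1$ and $\kappa_2=-1$, so that $\alpha_2=-M_{pl}^2/2m^2$. The energy that follows from Eq.~\ref{lag} is then negative.

\section{The massive mode in a viscous medium}\label{sec3}

We first consider a region of matter that is small compared with the star and large compared with $1/m$. Background curvature changes the local equations by relative amounts of order $8\pi G\rho/m^2$. This is below $10^{-15}$ in a NS for $m\ge10^{-3}~\mathrm{eV}$, the range studied here.

\subsection{Dispersion relation}

Take $ds^2=-dt^2+(\delta_{ij}+h_{ij})dx^idx^j$, with $h_{ij}\propto e^{-i\omega t}$ homogeneous and traceless. Matter stays at fixed coordinates, since these worldlines are geodesics and a homogeneous stress exerts no force. Its shear rate is $\dot h_{ij}/2$. The linear response of an isotropic medium defines a complex viscosity,
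\begin{equation}
\pi_{ij}=-\hat\eta(\omega)\,\dot h_{ij},\qquad \eta(\omega)\equiv\mathrm{Re}\,\hat\eta(\omega)\ge0.
\label{resp}
\end{equation}
The inequality states that a medium in thermal equilibrium absorbs energy from a periodic perturbation. Substituting Eq.~\ref{resp} in Eq.~\ref{prop}, we obtain
\begin{equation}
1=16\pi G\,i\omega\hat\eta(\omega)\left[-\frac1{\omega^2}+\frac{\kappa_2}{m^2-\omega^2}\right].
\label{disp}
\end{equation}
For $16\pi G|\hat\eta|\ll m$, the root near the massive pole is
\begin{equation}
\omega=m-8\pi iG\kappa_2\,\hat\eta(m).
\label{root}
\end{equation}
The squared amplitude therefore varies at the rate
\begin{equation}
\gamma=16\pi G|\kappa_2|\,\eta(m),
\label{gamma}
\end{equation}
for each of the five polarizations. It decays if $\kappa_2>0$ and grows if $\kappa_2<0$.

Suppose now that the wave has a small velocity $v=|\mathbf k|/\omega$. Transversality gives $\psi_{0i}=\mathcal O(v)$ and $\psi_{00}=\mathcal O(v^2)$, and passing to synchronous gauge changes $\psi_{ij}$ by $\mathcal O(v^2)$. Gradients enter the response of the medium through $|\mathbf k|u/\omega\le v$, where $u\le1$ is a quasiparticle or sound speed. Odd powers drop out by parity. Hence Eq.~\ref{gamma} holds up to relative corrections $\mathcal O(v^2)$. Where $v$ is not small, we use only the fact that the absorbed power is non-negative.

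\subsection{Energy balance and thermal noise}

Write $\psi_{ij}=q(t)e_{ij}$ in a volume $V$, with $e_{ij}e_{ij}=1$. Dropping the small real frequency shift, Eqs.~\ref{lag} and \ref{resp} give
\begin{equation}
\mathcal M(\ddot q+m^2q)=-b\dot q+f(t),\qquad \mathcal M=\frac{V}{32\pi G\kappa_2},\qquad b=\frac{V\eta}{2},
\end{equation}
where $f$ is the force due to the fluctuating stress. Friction delivers the positive power $b\dot q^2$ to the medium, and $b/|\mathcal M|=\gamma$. For $\mathcal M<0$ this makes the energy of the mode more negative, which is the growth found in Eq.~\ref{root}.

By the fluctuation-dissipation theorem, the two-sided spectrum of $f$ at temperature $T$ is $S_f=2bm(n_B+\frac12)$, where $n_B=(e^{m/T}-1)^{-1}$. We discard the zero-point term, which can only lower the seed. The noise raises the magnitude of the oscillator energy at the rate $S_f/2|\mathcal M|=\gamma mn_B$, whatever the sign of $\mathcal M$. Let $N$ be the mean wave action, that is, the magnitude of the energy divided by the frequency. Then
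\begin{equation}
\dot N=-\mathrm{sgn}(\kappa_2)\,\gamma N+\gamma n_B.
\label{kin}
\end{equation}
In the ghost-free theory the mode relaxes to $N=n_B$.

\medskip\noindent\textbf{Limit for standard fourth-order gravity:} For $\kappa_2=-1$,
\begin{equation}
\dot N=\gamma(N+n_B),\qquad \gamma=3.73\times10^{-27}~\mathrm{s^{-1}}\left(\frac{\eta(m)}{\mathrm{g\,cm^{-1}\,s^{-1}}}\right).
\label{kinghost}
\end{equation}
There is no equilibrium, and the mode grows even if it starts with $N=0$.

\section{Shear viscosity at the frequency of the mode}\label{sec4}

The static viscosity cannot be used in Eq.~\ref{kinghost}, because $m$ may exceed the collision rate. We calculate $\eta(\omega)$ for the degenerate, ultrarelativistic electrons and neglect absorption by all other components.

In the metric of section \ref{sec3}, the locally measured momentum obeys $\dot p_i=-\frac12\dot h_{ij}p_j$. The linearized Boltzmann equation for $f_e=f_0(p)+\delta f$ is
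\begin{equation}
\partial_t\delta f-\frac12\dot h_{ij}\hat p_i\hat p_j\,p\,f_0'(p)=-\nu\,\delta f.
\label{boltz}
\end{equation}
The driving term is a pure quadrupole, so it induces no charge or current. For elastic scattering in an isotropic medium it is an eigenfunction of the collision operator, and the right-hand side is exact. Inserting the solution in $\pi_{ij}=2\int d^3p\,(2\pi)^{-3}p\,\hat p_i\hat p_j\delta f$, with $f_0'=-\delta(p-p_F)$ and $\langle\hat p_i\hat p_j\hat p_k\hat p_l\rangle\dot h_{kl}=2\dot h_{ij}/15$, we find
\begin{equation}
\hat\eta(\omega)=\frac{\mu}{\nu-i\omega},\qquad \eta(\omega)=\frac{\mu\nu}{\nu^2+\omega^2},\qquad \mu=\frac{p_F^4}{15\pi^2}=\frac{n_ep_F}{5}.
\label{drude}
\end{equation}

This result allows a check of the instability without expanding in $G$. With $\kappa_2=-1$ and $\sigma=-i\omega$, Eq.~\ref{disp} becomes
\begin{equation}
\sigma^4+\nu\sigma^3+m^2\sigma^2+\nu m^2\sigma+16\pi G\mu m^2=0.
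\end{equation}
Its third Hurwitz determinant is $-16\pi G\mu m^2\nu^2<0$. A growing root thus exists for all positive $m$, $\mu$ and $\nu$.

\subsection{Inner crust}

For $T\lesssim10^7~\mathrm K$, electrons in the inner crust scatter mainly on impurities. Let $Z$ be the mean nuclear charge and $Q$ its variance. We use the usual free-electron treatment \cite{CY}, with the screened Mott cross section
\begin{equation}
\frac{d\sigma_{\rm imp}}{d\Omega}=\frac{Q\alpha_e^2}{4p_F^2}\,\frac{(1-w^2)|F|^2}{(w^2+\alpha_e/\pi)^2},\qquad w=\sin\frac\theta2,
\end{equation}
where $F$ is the nuclear form factor. The quadrupole relaxation rate is $\nu=(n_e/Z)\int d\sigma_{\rm imp}[1-P_2(\cos\theta)]$. Using $1-P_2=6w^2(1-w^2)$ and $d\Omega=8\pi w\,dw$, we get
\begin{equation}
\nu=\nu_*x,\qquad \nu_*=\frac{4\alpha_e^2p_F}{\pi},\qquad x=\frac{Q\Lambda}{Z},\qquad \Lambda=\int_0^1\frac{w^3(1-w^2)^2|F|^2}{(w^2+\alpha_e/\pi)^2}\,dw.
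\end{equation}
Therefore,
\begin{equation}
\eta_{\rm crust}(\omega)=\frac{\pi n_e}{20\alpha_e^2}\,\frac{x}{x^2+(\omega/\nu_*)^2}.
\label{etacrust}
\end{equation}

The Coulomb logarithm is $\Lambda\simeq1.8$ for point nuclei and about $1$ with the form factor. Deep in the crust, $Z\simeq20$--$50$ \cite{HZ,DH}. Fits to the cooling of the accreting stars KS 1731$-$260 and MXB 1659$-$29 give $Q=1.5$ and $4.0$ \cite{BC}. These values correspond to $x\simeq0.03$--$0.4$. For a pulsar recycled by accretion we adopt the wider range
\begin{equation}
10^{-2}\le x\le1.
\label{xrange}
\end{equation}

\subsection{Core}

In the core we use Eq.~\ref{drude} as a relaxation-time approximation. Electron-electron scattering through the screened Coulomb interaction contributes \cite{SY}
\begin{equation}
\nu_{ee}=\frac{\pi^2\alpha_e^2T^2}{q_l},
\end{equation}
where $q_l\simeq50~\mathrm{MeV}$ is the Thomas-Fermi momentum near the center. This channel is present whether or not the nucleons are paired, and gives $\nu_{ee}=7.8\times10^{-8}\,T_6^2~\mathrm{eV}$, with $T_6=T/10^6~\mathrm K$.

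The total rate, including magnetic scattering, is at most about $10^{-3}~\mathrm{eV}$ for $T\le10^7~\mathrm K$ \cite{SY}. For masses above the laboratory limit we thus have $\nu<m$. In that regime Eq.~\ref{drude} increases with $\nu$, so keeping only $\nu_{ee}$ gives a lower bound. Near the center $n_e\ge0.02~\mathrm{fm^{-3}}$ \cite{DH}, so that $\mu\ge1.06\times10^{33}~\mathrm{erg\,cm^{-3}}$. For $m\ll T$,
\begin{equation}
\eta_{\rm core}(m)\ge5.4\times10^{10}\,T_6^2\left(\frac{\mathrm{eV}}{m}\right)^2\mathrm{g\,cm^{-1}\,s^{-1}}.
\label{etacore}
\end{equation}

\section{Growth of trapped modes in a neutron star}\label{sec5}

A ghost that crosses the star once is amplified by a negligible amount. A bound ghost crosses it thousands of times per second for billions of years. In this section we take $\kappa_2=-1$ and a static star,
\begin{equation}
ds^2=-z^2(r)dt^2+e^{2\lambda(r)}dr^2+r^2d\Omega^2.
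\end{equation}

\subsection{Spectrum and growth rate}

Since $1/m\le0.2~\mathrm{mm}$, the WKB approximation applies. The rays are the geodesics of a particle of mass $m$, because the overall sign of Eq.~\ref{lag} does not affect the free field equation. A mode with frequency $E$ at infinity and angular momentum $\ell$ has
\begin{equation}
p_r^2=e^{2\lambda}\left(\frac{E^2}{z^2}-m^2-\frac{\ell^2}{r^2}\right),
\end{equation}
and it is trapped if $E<m$. The radial action $\oint p_rdr$ increases by $2\pi$ from one mode to the next. Its derivative with respect to $E$ is the radial period $t_c$. The number of modes is therefore
\begin{equation}
d\mathcal N=5\,\frac{t_c\,dE}{2\pi}\,2\ell\,d\ell.
\label{count}
\end{equation}

The nondissipative part of the linearized equations comes from a time-independent action and conserves energy. A trapped mode cannot radiate ghosts to infinity. Any conversion into outgoing gravitons or scalars removes positive energy, and so acts as further absorption.

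The wave action of a WKB mode is distributed in radius in proportion to the time $dt$ that the geodesic spends there. By Eq.~\ref{kinghost}, each part grows at the rate $\gamma$ per unit local time $z\,dt$. To first order in the absorption, the growth rate of the mode is
\begin{equation}
\Gamma=\frac1{t_c}\oint\gamma\,z\,dt.
\label{Gamma}
\end{equation}
The integrand is non-negative, so any portion of the orbit gives a lower bound on $\Gamma$.

In thermal equilibrium $zT$ is uniform, and $n_B$ is constant along the orbit. Suppose that $\Gamma$ and $n_B$ are lower bounds valid throughout a time $t$. Then $\dot N\ge\Gamma(N+n_B)$ and $N(0)\ge0$ imply $N+n_B\ge n_Be^{\Gamma t}$. A family of $\mathcal N$ such modes heats the star with a power, measured at infinity, of
\begin{equation}
L\ge\mathcal N\,E\,n_B\,\Gamma\,e^{\Gamma t}.
\label{lum}
\end{equation}

\subsection{Modes that turn around in the crust}

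Consider a thin layer of proper thickness $\Delta$, where the local gravity is $g$. We select nearly radial orbits whose apocenter lies at a height $d\le\Delta$ above the top of the layer, with tangential velocity at most $0.05$. At depth $s$ in the layer, the radial velocity is at most $\sqrt{2g(\Delta+s)}$. Each period contains one outward and one inward passage. Hence
\begin{equation}
\Gamma\ge\frac{2}{t_c}\int_0^\Delta\frac{16\pi G\,\eta\,ds}{\sqrt{2g(\Delta+s)}}
=16\pi G\,\bar\eta\;\frac{2(\sqrt2-1)}{t_c}\sqrt{\frac{2\Delta}{g}},
\label{Glayer}
\end{equation}
where the bar denotes the average with weight $(\Delta+s)^{-1/2}$. For the layer used below, $v^2\le4g\Delta+0.05^2\simeq0.02$. The ghost is thus nonrelativistic where we count its amplification, as Eq.~\ref{gamma} requires.

To estimate $t_c$, we interpolate the lapse between the center and the apocenter $r_a$ by $z^2=z_c^2+(z_a^2-z_c^2)r^2/r_a^2$. A radial geodesic has $v^2=1-z^2/z_a^2$, so
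\begin{equation}
t_c=2\int_0^{r_a}\frac{e^\lambda\,dr}{z\,v}\le\frac{\pi r_a\max(e^\lambda/z)}{\sqrt{1-z_c^2/z_a^2}}.
\label{tc}
\end{equation}

\section{Constraints from PSR J0437$-$4715}\label{sec6}

PSR J0437$-$4715 is a recycled pulsar with measured mass, radius and surface temperature. The cooling of its white dwarf companion dates the end of accretion. TABLE \ref{tab} lists the data.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|}
\hline
\textbf{Parameter}&\textbf{Value}\\
\hline
Mass $M$ \cite{Reardon}&$1.418\pm0.044~M_\odot$\\
Radius $R$ \cite{Choudhury}&$11.36^{+0.95}_{-0.63}~\mathrm{km}$\\
Spin period \cite{Reardon}&$5.76~\mathrm{ms}$\\
Cooling age of the companion \cite{Durant}&$6.0\pm0.5~\mathrm{Gyr}$\\
Surface temperature at infinity \cite{Durant}&$(1.25\text{--}3.5)\times10^5~\mathrm K$\\
\hline
\end{tabular}
\caption{\label{tab}Observed properties of PSR J0437$-$4715.}
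\end{table}

We allow the modes to grow for $t_*=5~\mathrm{Gyr}=1.58\times10^{17}~\mathrm s$. Envelope models \cite{PCY} translate the surface temperature into an interior temperature above $10^6~\mathrm K$, and we use $T=10^6~\mathrm K=86~\mathrm{eV}$ for the seed.

The highest surface temperature, combined with an apparent radius of $15~\mathrm{km}$, gives a thermal luminosity of $2.4\times10^{31}~\mathrm{erg\,s^{-1}}$. Such a cold star loses its heat mainly through photons. We therefore require
\begin{equation}
L<L_{\max}=10^{32}~\mathrm{erg\,s^{-1}}.
\label{Lmax}
\end{equation}

\subsection{Constraints on standard fourth-order gravity from the crust}

We take the layer with baryon density between $0.032$ and $0.076~\mathrm{fm^{-3}}$ in the SLy equation of state, Tables 2 and 3 of \cite{DH}. It lies at $r\simeq10.7~\mathrm{km}$, where $z\simeq0.78$ and $g\simeq2.1\times10^{14}~\mathrm{cm\,s^{-2}}$. Hydrostatic equilibrium gives $g\Delta=\int dP/\rho\simeq4.4\times10^{18}~\mathrm{cm^2\,s^{-2}}$, and we use $\Delta=200~\mathrm m$.

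At $s/\Delta=0$, $0.40$, $0.74$ and $1$, the tabulated composition gives $n_e=1.05$, $1.57$, $2.17$ and $2.69$, in units of $10^{36}~\mathrm{cm^{-3}}$. Thus $\bar n_e\simeq1.7\times10^{36}~\mathrm{cm^{-3}}$. Throughout the layer $p_F\ge62~\mathrm{MeV}$, so $\nu_*\ge4.2~\mathrm{keV}$. Eq.~\ref{etacrust} becomes
\begin{equation}
\bar\eta\ge5.3\times10^{12}\,\frac{x}{x^2+(m/4.2~\mathrm{keV})^2}~\mathrm{g\,cm^{-1}\,s^{-1}}.
\end{equation}

The Tolman VII solution \cite{LP} with this mass and radius has $z_c=0.61$ and $e^\lambda/z\le1.7$. With $r_a=10.8~\mathrm{km}$, Eq.~\ref{tc} gives $3.1\times10^{-4}~\mathrm s$. We allow for the interpolation error by taking $t_c=3.5\times10^{-4}~\mathrm s$ in the growth rate. The geometric factor in Eq.~\ref{Glayer} is then $0.033$, and
\begin{equation}
\Gamma t_*\ge\frac{100\,x}{x^2+(m/4.2~\mathrm{keV})^2}.
\label{efolds}
\end{equation}
A larger stellar radius would increase this number, since the geometric factor scales as $1/(gt_c)$.

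We count only the modes that initially have $d\le\Delta/4$ and orbital planes within $0.1~\mathrm{rad}$ of the equator. These restrictions leave room for the effects of rotation discussed below. The first gives $\delta E=mzg\Delta/4\simeq9\times10^{-4}m$, and the second selects a fraction $5\times10^{-3}$. With $\ell\le0.05\,mr$ and $t_c\simeq3\times10^{-4}~\mathrm s$, Eq.~\ref{count} yields
\begin{equation}
\mathcal N\simeq5\,(6.6\times10^7)(2.7\times10^9)^2(5\times10^{-3})\left(\frac{m}{\mathrm{eV}}\right)^3>10^{25}\left(\frac m{\mathrm{eV}}\right)^3.
\label{modes}
\end{equation}

Put $y=m/T$. The seed energy per mode is $En_B=zT\,y/(e^y-1)$, where $zT>10^{-10}~\mathrm{erg}$. If $\Gamma t_*\ge50$, then $\Gamma>3\times10^{-16}~\mathrm{s^{-1}}$, and Eq.~\ref{lum} gives
\begin{equation}
L>0.3\left(\frac m{\mathrm{eV}}\right)^3\frac{y}{e^y-1}\,e^{\Gamma t_*}~\mathrm{erg\,s^{-1}}.
\end{equation}
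A mass is therefore excluded by Eq.~\ref{Lmax} if
\begin{equation}
\Gamma t_*>\mathcal C(m)\equiv75-3\ln\frac m{\mathrm{eV}}+\ln\frac{e^y-1}{y}.
\label{crit}
\end{equation}

It remains to compare Eqs.~\ref{efolds} and \ref{crit}. The function $\mathcal C$ is convex in $m$, and equals $95.7$, $61.8$ and $60.4$ at $m=10^{-3}$, $100$ and $500~\mathrm{eV}$. The right-hand side of Eq.~\ref{efolds} decreases with $m$. Its minimum over the range of Eq.~\ref{xrange} lies at an endpoint, because its reciprocal is convex in $x$. Hence, for every $x$ in that range,
\begin{equation}
\begin{aligned}
10^{-3}~\mathrm{eV}\le m\le100~\mathrm{eV}:&\qquad\Gamma t_*>99,\quad\mathcal C<96,\\
100~\mathrm{eV}\le m\le500~\mathrm{eV}:&\qquad\Gamma t_*>70,\quad\mathcal C<62.
\end{aligned}
\end{equation}
Both intervals are excluded. Smaller masses are already ruled out by tests of the inverse-square law. We conclude that
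\begin{equation}
m>500~\mathrm{eV},\qquad|\alpha_2|=\frac{M_{pl}^2}{2m^2}<1.2\times10^{49}.
\label{main}
\end{equation}

The luminosity and the number of modes enter only logarithmically. For example, raising $L_{\max}$ to $10^{35}~\mathrm{erg\,s^{-1}}$, to allow for fast neutrino cooling, adds $6.9$ to $\mathcal C$. The whole interval from the laboratory limit to $500~\mathrm{eV}$ still satisfies Eq.~\ref{crit}.

The dependence on the impurity is also mild. If $0.04\le x\le1$, the bound extends to $1~\mathrm{keV}$, where $\Gamma t_*>68$ and $\mathcal C<64$. For a purer crust, $10^{-3}\le x\le10^{-2}$, the same comparison gives $m>4.8\sqrt x~\mathrm{keV}$, which is at least $150~\mathrm{eV}$.

\subsection{Constraints on standard fourth-order gravity from the core}

A weaker limit follows without Eq.~\ref{xrange}. Near the center, the ghost moves in a harmonic well of frequency $\Omega_c\simeq1.2\times10^4~\mathrm{s^{-1}}$. Modes with $v\le0.1$ have excitation energy up to $\epsilon=z_cmv^2/2\simeq3\times10^{-3}m$. Their number is $5(\epsilon/\Omega_c)^3/6\simeq4\times10^{25}(m/\mathrm{eV})^3$, so Eq.~\ref{crit} applies again.

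For these modes $\Gamma=16\pi Gz_c\eta_{\rm core}$, and Eq.~\ref{etacore} gives
\begin{equation}
\Gamma t_*\ge19\,T_6^2\left(\frac{\mathrm{eV}}m\right)^2.
\end{equation}
At $T_6=1$ and $m=0.4~\mathrm{eV}$ this exceeds $118$, while $\mathcal C<78$. The difference increases toward lower masses. Thus
\begin{equation}
m>0.4~\mathrm{eV}
\label{corebound}
\end{equation}
for any crust impurity. This is about eighty times the laboratory limit.

\subsection{Effects of rotation, magnetic field and nonlinearity}

Eqs.~\ref{main} and \ref{corebound} were derived in linear theory for a static, unmagnetized star. The following order-of-magnitude estimates support these idealizations.

Rotation cannot reverse the growth, since a wave with timelike momentum has positive frequency in every local frame. Spin-down does move the layer. At present $\chi=\Omega^2R^3/GM\simeq0.009$, where $\Omega$ is the angular velocity. For dipole braking with the characteristic age of $6.7~\mathrm{Gyr}$, $\chi$ has fallen by $0.027$ during $t_*$. The equatorial radius of a polytrope of index one changes by $9R\,\delta\chi/2\pi^2$ \cite{Chandra}, or about $140~\mathrm m$. The modes counted in Eq.~\ref{modes} therefore remain within $d\le\Delta$.

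A magnetic field of the size of the dipole field, about $3\times10^8~\mathrm G$, gives an electron cyclotron frequency of at most $0.03~\mathrm{eV}$. In the crust this is negligible compared with $\nu\ge42~\mathrm{eV}$. In the core it is small compared with the limiting mass in Eq.~\ref{corebound}.

The energy of the ghost cloud is minus the heat it has deposited. Until the heating first reaches $L_{\max}$, its mass therefore satisfies $|M_c|\le L_{\max}t_*<10^{-5}M$, and it hardly changes the stellar potential. Resonant coupling to stellar oscillations should affect a similarly small fraction of the orbits.

Gravitational scattering among the waves, including Bose enhancement, proceeds at a rate of about $260\,(G\rho_c)^2\ln(mvR)/m^3v^6$, where $\rho_c$ is the density of the cloud \cite{Levkov}. Take $m=10^{-3}~\mathrm{eV}$ and $v=0.1$, and place the whole cloud in $10^{17}~\mathrm{cm^3}$. The rate is then below $10^{-18}~\mathrm{s^{-1}}$, far less than $\Gamma$, and it falls rapidly with $m$.

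The heating thus becomes observable while the cloud is still a small perturbation. We do not follow the later nonlinear evolution. We assume that it does not empty the trapped modes almost completely and return the star to a cold state.

\subsection{Ghost-free fourth-order gravity}

For $\kappa_2>0$, Eq.~\ref{kin} drives the trapped modes to thermal occupation, and the heating vanishes. The ghost-free theory passes this test throughout the mass range considered. Our argument therefore leaves the limits of \cite{LMPR} on its couplings unchanged.

\section{Constraints from vacuum decay}\label{sec7}

So far gravity has been classical. Suppose in addition that the ghost is quantized with positive norm and negative energy. The vacuum then decays, and the known bounds are limits on the Lorentz-violating cutoff needed to make the rate finite \cite{Cline}. We adapt that argument, assuming only that the theory holds for ghost momenta $|\mathbf k|\le m$ in the cosmic frame. The modes of section \ref{sec6} have $|\mathbf k|\lesssim0.8\,m$ and lie in this range too.

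An ordinary massive spin-$2$ particle with $\kappa_2=1$ decays into two photons with the width $m^3/(80\pi M_{pl}^2)=Gm^3/10$ \cite{HLZ}. The vertex is linear in the spin-$2$ field. Creating a ghost of four-momentum $-k$ together with two photons therefore has the same squared amplitude and photon phase space as the decay of a particle of four-momentum $k$.

Each ghost mode is thus populated at a rate of at least $(m/\omega)Gm^3/10$, and each event gives the photons the energy $\omega$. Summing over five polarizations,
\begin{equation}
\dot\rho_\gamma\ge5\int_{|\mathbf k|\le m}\frac{d^3k}{(2\pi)^3}\,\frac{Gm^4}{10}=\frac{Gm^7}{12\pi^2}.
\end{equation}
The last gigayear alone, during which redshift is unimportant, produces
\begin{equation}
\rho_\gamma\gtrsim2.7\times10^{-27}\left(\frac m{\mathrm{eV}}\right)^7\mathrm{eV^4}\simeq\rho_{\rm CMB}\left(\frac m{50~\mathrm{eV}}\right)^7.
\end{equation}
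These photons have energies above $0.2\,m$. The observed background at such energies is far below the energy density $\rho_{\rm CMB}$ of the microwave background \cite{Hill}. Hence $m\gtrsim50~\mathrm{eV}$ is excluded, and at $500~\mathrm{eV}$ the excess is more than seven orders of magnitude.

Vacuum decay into these modes falls as $m^7$, so it leaves open the masses just above the laboratory limit. Eq.~\ref{main} closes that window.

\section{Conclusions and discussions}\label{sec8}

The sign that makes the ghost flux of a binary negative also reverses the viscous damping of the ghost in matter. We have derived the resulting growth rate, its thermal seed, and the heat deposited by the modes bound to a NS.

For PSR J0437$-$4715, this gives $m>500~\mathrm{eV}$ in standard fourth-order gravity. The previous limits were $10^{-11}~\mathrm{eV}$ from GWs \cite{LMPR} and $5\times10^{-3}~\mathrm{eV}$ from the laboratory \cite{Lee}. In terms of $|\alpha_2|$, they correspond to $3\times10^{76}$ and $10^{59}$, which we lower to $1.2\times10^{49}$. The range of the ghost force must be below $0.4~\mathrm{nm}$.

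The result rests on retarded evolution, on the measured age and temperature of the pulsar, and on the impurity range of Eq.~\ref{xrange}. Without that range, the core still gives $m>0.4~\mathrm{eV}$. The effects of rotation and nonlinearity have been estimated, not calculated. If the ghost is quantized with negative energy, the crust bound overlaps with the bound from vacuum decay, and no mass survives.

We have used only electron absorption and one family of orbits. Nearly circular orbits inside the crust spend much longer in the absorbing layer, and nucleon collisions provide further absorption in the core. Including them could extend the classical limit beyond the keV scale.

\end{document}
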